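\documentclass{pnastwo}
\usepackage{amssymb,amsfonts,amsmath}
\def\tr{\mathrm{tr}\,}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}

\begin{document}

\title{Proof that entropy selects straight stripes in the elastic triangular Ising antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{article}

\begin{abstract}
Thermal fluctuations can single out one of the many ground states of a frustrated material. The Ising antiferromagnet on an elastic triangular lattice has ground states of arbitrarily zigzagging stripes, and phonon entropies computed for short unit cells have indicated that straight stripes are singled out. We prove that among all sequences of straight and bent segments, periodic or not, straight stripes have the lowest harmonic free energy and fully bent stripes the highest, and that each bend has a finite cost. This holds at every pressure and every deformation for which straight stripes are mechanically stable. We then remove the harmonic approximation. For the full Hamiltonian, in an explicit range of couplings and with the thermodynamic limit taken first, the fraction of particles on straight stripes tends to one as temperature goes to zero.
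\end{abstract}

\dropcap{W}hen competing interactions leave a material with many states of equal energy, the choice among them passes to fluctuations, which favor the state that offers the most room to move~\cite{Villain,Henley}. Buckled colloidal monolayers allow such order-by-disorder to be sought one particle at a time. Neighboring spheres avoid each other by approaching opposite walls, like antiferromagnetic spins, and at high density they form parallel stripes that may bend at any row without changing the packing fraction~\cite{Han,SL}.

Shokef, Souslov, and Lubensky~\cite{SSL} found the same degeneracy in an Ising antiferromagnet whose sites are joined by springs. They integrated the phonon spectra numerically for unit cells of up to 13 particles. All the free energies fell between those of straight and of fully bent stripes, and they proposed that only the proportion of bends matters. Leoni and Shokef~\cite{LS1,LS2} later compared these two extreme states through finite clusters of mobile particles. They recovered the preference for straight stripes with harmonic springs, and found the opposite preference with purely repulsive forces.

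These calculations leave two questions open. First, no finite list of unit cells excludes a better competitor with a longer period, or with none. The stacking of spheres poses the same difficulty~\cite{Mau,Elser}. For the proton entropy of ice it was recently overcome by a H\"older inequality, which favors the alternating stacking and does not establish a gap~\cite{Chen}. Second, an expansion about ground states lowers the temperature before enlarging the system, whereas a large system always contains flipped spins and large distortions. Rigorous treatments of this point in spin models use reflection positivity~\cite{BCK}, which is not directly available for a network held at fixed area in a box of variable shape.

In this paper we settle both questions. We show that the dynamical matrix of any zigzag is the average of two matrices that have, apart from boundary terms, the determinant of straight stripes. The entropic advantage of straight stripes then follows from the concavity of the logarithm. The bound holds also for finite clusters, which allows us to carry it over to the nonlinear model.

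The model has a spin $\sigma_i=\pm1$ and a planar position $\vec r_i$ at each of the $N$ sites of a triangular network, with
\begin{equation}
\mathcal{H}=\sum_{\langle ij\rangle}\Big[(1-\epsilon\,\delta r_{ij})J\sigma_i\sigma_j+\frac K2\delta r_{ij}^2\Big]
\label{eq:H}
\end{equation}
and $\delta r_{ij}=|\vec r_i-\vec r_j|-a$. We define $b=J\epsilon/(Ka)$ and set $K$, $a$, $k_B$, and the particle mass to one. Up to a constant, a bond of length $r$ has energy $\phi(r)=\pm J+\frac12(r-1\mp b)^2$, with the upper signs if it is frustrated and the lower ones if it is satisfied.

In a zigzag state every plaquette is isosceles, with two satisfied sides of length $s$, head angle $\beta>60^\circ$, and a frustrated base of length $f=2s\sin(\beta/2)$. Mechanical equilibrium under a tension $t$ requires
\begin{equation}
s-1+b=\mu_s s,\qquad f-1-b=\mu_f f,
\label{eq:eq}
\end{equation}
where $\mu_s=t\tan(\beta/2)$ and $\mu_f=t\cot\beta$ (see SI Appendix). By \emph{fixed area} we mean the choice $2s^2\sin\beta=\sqrt3$ of Ref.~\cite{SSL}. A bond along the unit vector $\hat n$ has the stiffness matrix $\Phi=\hat n\hat n^T+\mu(1-\hat n\hat n^T)$, with $\mu=\mu_s$ or $\mu_f$. The second term is the effect of prestress, which we keep throughout.

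The state consists of rows of alternating spins, which we place along $x$. The strip between rows $j$ and $j+1$ has one of two mirror-image forms, $\tau_j=\pm1$. If $\tau_{j-1}=\tau_j$, each particle of row $j$ has two collinear frustrated bonds and is called straight. Otherwise the row is bent. We let rows $1,\dots,n$ move, pin rows $0$ and $n+1$, and denote the number of bent rows by $m$. The straight fraction is $p_s=1-m/n$.

Let particle $l$ of row $j$ be displaced by $u_je^{ik(l+j/2)}$, with $u_j\in\mathbb{C}^2$ and $|k|\le\pi$. The dynamical matrix $H(k)$ is the Hermitian form $\sum_{j=0}^nE_{\tau_j}(u_j,u_{j+1})$, where
\begin{equation}
\begin{aligned}
E_\tau(u,v)&=u^*A_\tau u+v^*A_\tau v-2\,\mathrm{Re}\,u^*B_\tau v,\\
A_+&=\Phi_1+\Phi_2+2\sin^2(k/2)\,\Phi_0,\\
B_+&=e^{ik/2}\Phi_1+e^{-ik/2}\Phi_2 .
\end{aligned}
\label{eq:strip}
\end{equation}
Here $\Phi_0$ belongs to the bonds within a row and $\Phi_{1,2}$ to those crossing the strip. A star denotes the adjoint and a bar the complex conjugate. The mirror $R=\mathrm{diag}(-1,1)$ exchanges the two kinds of strip, and a half-turn maps each kind to itself:
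\begin{equation}
E_-(u,v)=E_+(R\bar u,R\bar v),\qquad E_\tau(u,v)=E_\tau(\bar v,\bar u).
\label{eq:sym}
\end{equation}
Up to a term common to all zigzags, the harmonic free energy per particle is $T\cA$, with
\begin{equation}
\cA=\frac1{2n}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\log\det H(k).
\label{eq:A}
\end{equation}
For periodic sequences and $n\to\infty$ this is the coefficient computed in Ref.~\cite{SSL}. We write $\cA_1$ and $\cA_0$ for its limits at $p_s=1$ and $p_s=0$.

Straight stripes have the $2\times2$ dynamical matrix $D(k,q)$ defined by $u^*Du=E_+(u,e^{iq}u)$. We call them \emph{stable} if $D$ is bounded below by a positive multiple of $k^2+q^2$ for $|k|,|q|\le\pi$. Our first result is that \emph{for any $\beta>60^\circ$ and any $t$ at which straight stripes are stable, $H(k)$ is positive definite for every sequence $\{\tau_j\}$, and}
\begin{equation}
\cA_1+\gamma\,(1-p_s)\;\le\;\cA\;\le\;\cA_0-\gamma'p_s+o(1),
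\label{eq:main}
\end{equation}
\emph{where $\gamma,\gamma'>0$ depend only on $\beta$ and $t$.} The lower bound holds at every $n$. The term $o(1)$ vanishes as $n\to\infty$, uniformly in the sequence. We derive the lower bound here and the upper bound in the SI Appendix.

At $k=0$ the matrix $H$ is positive definite because stability implies $\Phi_1+\Phi_2>0$. For $k\ne0$, let $u^*X_\tau u$ be the minimum of $\sum_{j\ge0}E_\tau(u_j,u_{j+1})$ over square-summable sequences with $u_0=u$. Stability makes this a strictly convex, coercive problem. The Hermitian matrix $X_\tau$ is the lattice version of the surface impedance of an elastic half-space~\cite{BL}. It satisfies $u^*X_\tau u=\min_v[E_\tau(u,v)+v^*X_\tau v]$, and completing the square gives
\begin{equation}
E_\tau(u,v)=\|v-M_\tau u\|^2_{P_\tau}+u^*X_\tau u-v^*X_\tau v.
\label{eq:up}
\end{equation}
Here $P_\tau=A_\tau+X_\tau>0$, $M_\tau=P_\tau^{-1}B_\tau^*$, and $\|w\|_P^2=w^*Pw$. The half-turn symmetry supplies a second way to complete the square,
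\begin{equation}
E_\tau(u,v)=\|u-\bar M_\tau v\|^2_{\bar P_\tau}+v^*\bar X_\tau v-u^*\bar X_\tau u.
\label{eq:down}
\end{equation}

By mirror symmetry, $\det P_\tau\equiv\det P$ is independent of $\tau$. The minimizing sequence $u_j=M_\tau^ju$ decays, so the eigenvalues of $M_\tau$ lie inside the unit circle. Equation~(\ref{eq:up}) gives $D=(e^{iq}-M_+)^*P_+(e^{iq}-M_+)$. Hence the average of $\log\det D$ over $q$ is $\log\det P$, and
\begin{equation}
\cA_1=\frac12\int\frac{dk}{2\pi}\log\det P .
\label{eq:A1}
\end{equation}

The key observation is that the two impedances differ by a \emph{real} matrix. Indeed, $X_-=R\bar X_+R$, so that
\begin{equation}
X_+-X_-=\bar X_+-\bar X_-=2\chi S,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
with $\chi=\mathrm{Re}\,(X_+)_{xy}$. Summing Eq.~(\ref{eq:up}) over the strips gives a sum of squares, $H_\uparrow$, plus a block-diagonal remainder $W$. Its blocks $X_{\tau_j}-X_{\tau_{j-1}}$ equal $\pm2\chi S$ on bent rows and vanish on straight ones. Summing Eq.~(\ref{eq:down}) gives another sum of squares, $H_\downarrow$, with exactly the opposite remainder. Thus
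\begin{equation}
H=H_\uparrow+W=H_\downarrow-W=\tfrac12(H_\uparrow+H_\downarrow).
\label{eq:avg}
\end{equation}

If we discard the last square in $H_\uparrow$, the substitution $u_{j+1}\to u_{j+1}-M_{\tau_j}u_j$, which has unit Jacobian, makes it block diagonal. Therefore $H_\uparrow>0$ and $\det H_\uparrow\ge(\det P)^n$. The same holds for $H_\downarrow$ on discarding its first square. It follows that $H>0$ and that the eigenvalues $\lambda_i$ of $H^{-1}W$ lie in $(-1,1)$. Multiplying the two determinants,
\begin{equation}
(\det P)^{2n}\le(\det H)^2\prod_i(1-\lambda_i^2).
\label{eq:prod}
\end{equation}
This already shows that straight stripes are optimal, separately at each wavenumber.

To count the cost of the bends, choose at least $m/2$ bent rows of which no two are adjacent. Restricted to these rows, $H$ is block diagonal with blocks $A_++A_-=2\,\mathrm{diag}(A_{xx},A_{yy})$. Each row then contributes the eigenvalues $\pm\xi$ to the restricted problem $Wu=\lambda Hu$, where $\xi=|\chi|/\sqrt{A_{xx}A_{yy}}$. By the min-max principle, at least $m/2$ of the $\lambda_i$ are $\ge\xi$, and at least $m/2$ are $\le-\xi$. Hence
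\begin{equation}
\log\det H\ge n\log\det P-\frac m2\log(1-\xi^2).
\label{eq:mode}
\end{equation}
Integration over $k$ gives the lower bound in Eq.~(\ref{eq:main}), with
\begin{equation}
\gamma=-\frac14\int\frac{dk}{2\pi}\log\Big(1-\frac{\chi^2}{A_{xx}A_{yy}}\Big).
\label{eq:gamma}
\end{equation}

It remains to show that $\chi$ does not vanish identically, and for this long waves suffice. Displacing one row of an infinite straight state loads two half-spaces, so
\begin{equation}
(X_++\bar X_+)^{-1}=\int\frac{dq}{2\pi}D(k,q)^{-1}\equiv G(k).
\end{equation}
Thus $\chi\neq0$ whenever $G_{xy}\ne0$. At small wavevector $\vec p$ we have $D\simeq2\Gamma(\vec p)$, where $\Gamma=\frac12\sum_e(\vec p\cdot\vec a_e)^2\Phi_e$ is summed over the three bond vectors. Take axis 1 along the frustrated bonds and measure $\vec a_e$ in units of $s$. With $\zeta=\sin^2(\beta/2)$, the bond vectors are $(\pm\sqrt\zeta,\sqrt{1-\zeta})$ and $(2\sqrt\zeta,0)$. Setting $\nu=\mu_s(1-\zeta)$ and using $\mu_f=\mu_s(1-2\zeta)/(2\zeta)$, we obtain
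\begin{equation}
\begin{gathered}
\Gamma=\begin{pmatrix}c_{11}p_1^2+c_{66}p_2^2&c_\times p_1p_2\\ c_\times p_1p_2&c_{66}p_1^2+c_{22}p_2^2\end{pmatrix},\\
c_{11}=\zeta(2+\zeta+\nu),\qquad c_{22}=(1-\zeta)^2+\zeta\nu,\\
c_{66}=(1-\zeta)(\zeta+\nu),\qquad c_\times=2\zeta(1-\zeta-\nu).
\end{gathered}
\label{eq:Gamma}
\end{equation}

As $k\to0$, dominated convergence shows that $|k|G$ tends to a positive multiple of the integral of $\Gamma^{-1}$ along a line that misses the origin. Since $\Gamma^{-1}$ is even and homogeneous of degree $-2$, all such lines give the same matrix up to a positive factor, and we may use $\vec p=(1,p)$. The off-diagonal integral vanishes by parity. With $\kappa=\sqrt{c_{11}/c_{22}}$, the substitution $p\to\kappa/p$ gives $\int p^2dp/\det\Gamma=\kappa\int dp/\det\Gamma$. The two diagonal entries are therefore in the ratio $(c_{11}+\kappa c_{66})/(c_{66}+\kappa c_{22})=\kappa$. Now
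\begin{equation}
c_{11}-c_{22}=4\sin^2(\beta/2)-1,
\label{eq:aniso}
\end{equation}
whatever the tension, so $\kappa>1$ for all $\beta>60^\circ$. The rows make the oblique angle $90^\circ-\beta/2$ with axis 1. Hence $G_{xy}\ne0$ for all small $k$, and $\gamma>0$.

The ordering of the free energies used only stability and the symmetries~(\ref{eq:sym}). It therefore holds, at harmonic order, for planar zigzags with any twice-differentiable nearest-neighbor potentials. The inversion found in Ref.~\cite{LS2} involves one-sided springs, which are not twice differentiable at their rest length. The ordering also holds for $\det(H+\omega^2)$ with any real $\omega$. Summing over Matsubara frequencies extends it to the free energy of quantum phonons.

The stability assumption is not automatic. In the SI Appendix we show that for $t\ge0$ straight stripes are stable if and only if $\beta\le90^\circ$ or
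\begin{equation}
\nu<\nu_c\equiv\frac{\zeta(5-4\zeta)+\sqrt{\zeta(8-7\zeta)}}{2(2\zeta-1)}.
\label{eq:stab}
\end{equation}
At fixed area this means $\beta<\beta_c$, where $160^\circ<\beta_c<161^\circ$. Equation~(\ref{eq:main}) covers this entire range. Beyond $\beta_c$, straight stripes have imaginary frequencies and are not ground states, so the selection cannot extend to $180^\circ$ as stated in Ref.~\cite{SSL}. The anomalies reported there for $\beta\ge155^\circ$ lie close to or past this instability.

The proposal that $\cA$ depends only on $p_s$ is also not exact. At fixed area and small $\delta=\beta-\pi/3$, periodic sequences obey (see SI Appendix)
\begin{equation}
\cA=\mathrm{const}-\delta^2\sum_{r\ge1}I_r\,\langle\tau_j\tau_{j+r}\rangle_j+O(\delta^3),
\label{eq:chain}
\end{equation}
with $I_r>0$ \emph{at every distance} $r$. The strips thus form a ferromagnetic chain of unlimited range, and independent bends correspond to keeping $I_1$ alone. For example, the cells $({+}{+}{-}{-})$ and $({+}{+}{+}{-})$ both have $p_s=1/2$, but $\cA$ is larger for the first by $\delta^2(I_2+I_6+I_{10}+\cdots)+O(\delta^3)$.

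We now turn to the full Hamiltonian~(\ref{eq:H}). We take $N=L^2$ particles, with $L$ even, in a periodic box of fixed area and variable shape, as in the simulations of Ref.~\cite{SSL}. The box is the image of the undeformed one under a matrix $F$ of unit determinant, which is integrated with Haar measure. One particle is held at the origin. All other positions and all spins are summed without restriction, so plaquettes may even be inverted. We assume that
\begin{equation}
\begin{aligned}
0<b<1,\qquad 2J>{}&\tfrac12(s-1+b)^2+\tfrac14(f-1-b)^2\\
&-\frac{\sqrt3}4t+\frac{3(1+b)^2t}{4(\sqrt3-t)} .
\end{aligned}
\label{eq:range}
\end{equation}
The first condition gives both kinds of bond a positive rest length. The second makes fully frustrated plaquettes unfavorable. The parameters simulated in Ref.~\cite{SSL} satisfy both: in our units $b=2J=1/4$ and $t\approx0.21$, and the right-hand side is about $0.09$.

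Let $P_{\rm str}$ be the equilibrium probability that a particle has exactly two frustrated bonds, leading to opposite neighbors. This is $P(iii)$ in Ref.~\cite{SSL}. Let $\mathcal F$ be the configurational free energy and $e_0$ the ground-state energy per particle. Our second result is that \emph{under conditions~(\ref{eq:range}) there are constants $C$ and $T_0>0$ such that, for all $T<T_0$ and all even $L\ge L_0(T)$,}
\begin{gather}
1-P_{\rm str}\le C\eta,\qquad \eta\equiv T^{1/4}\log^{5/4}(1/T),
\label{eq:order}\\
\big|\mathcal F/N-e_0+T\log(2\pi T)-T\cA_1\big|\le CT\eta .
\label{eq:free}
\end{gather}
An unweighted average over zigzags would give $P_{\rm str}=1/2$. In the infinite system, Eq.~(\ref{eq:order}) gives instead $P_{\rm str}\to1$ as $T\to0$.

The proof, given in the SI Appendix, rewards every particle that is not straight with a factor $e^\gamma$, and shows that the partition function hardly grows. We divide the network into cells whose size diverges as $T\to0$. A cell of low energy is close to a rotated zigzag, and there the entropic cost of each bend cancels its reward. The remaining cells are suppressed by their energy.

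Equation~(\ref{eq:order}) bounds the density of bends and defects. It does not prove that a single stripe direction persists to infinite distance at fixed $T>0$, and we do not claim that its exponent is optimal. It also concerns equilibrium only, and is compatible with the glassy arrest seen on cooling~\cite{SSL}.

In summary, the preference for straight stripes follows from a half-turn symmetry and a mirror symmetry of a single strip, and elastic anisotropy makes it strict. It holds against all zigzags, and it survives spin flips and anharmonicity in the thermodynamic limit. The harmonic argument is specific to planar motion, for which the mirror leaves the imaginary part of the impedance unchanged. Whether the opposite preference found for small clusters of hard spheres~\cite{LS1} persists in an infinite monolayer remains open.

\section*{SI Appendix}

\subsection*{Upper bound by bent stripes}

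Fix $k\ne0$. Subtracting a small multiple of the identity from $A_\tau$ preserves both Eq.~(\ref{eq:sym}) and the positivity of $D$. Equation~(\ref{eq:avg}) then shows that $H(k)$ has a positive lower bound independent of $n$ and of the sequence. We may therefore define the impedance $Y_\tau$ of a half-infinite \emph{alternating} stack whose first strip is $\tau$. It obeys
\[
u^*Y_\tau u=\min_v\,[E_\tau(u,v)+v^*Y_{-\tau}v],\qquad Y_-=R\bar Y_+R .
\]
Consequently $Y_\tau\le A_\tau$, and $Y_+-Y_-=2\chi_0S$ with $\chi_0$ real. The matrix $\Sigma^{-1}=Y_\tau+\bar Y_{-\tau}$ is diagonal and independent of $\tau$. It is positive, being the stiffness of one row in the infinite alternating stack. The positive matrices $A_\tau+Y_{-\tau}$ have a common determinant $d_0$.

For an arbitrary sequence define
\begin{align*}
H'={}&\sum_{j=1}^{n-1}E_{\tau_j}(u_j,u_{j+1})+\sum_{j=1}^nu_j^*U_ju_j\\
&+u_1^*\bar Y_{\tau_0}u_1+u_n^*Y_{\tau_n}u_n,
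\end{align*}
where $U_j=-\chi_0(\tau_{j-1}+\tau_j)S$. Note that
\[
U_j=Y_{-\tau_{j-1}}-Y_{\tau_j}=\bar Y_{-\tau_j}-\bar Y_{\tau_{j-1}}.
\]
By induction, eliminating the rows above $j$ leaves $Y_{\tau_j}$ on row $j$, and eliminating those below leaves $\bar Y_{\tau_{j-1}}$. Together with $U_j$ these add up to $\Sigma^{-1}$. Hence $H'>0$, every diagonal block of $H'^{-1}$ equals $\Sigma$, and $\det H'=d_0^{\,n-1}/\det\Sigma$.

Let $\Theta(k)\ge|\chi_0|$ bound the norms of $H$ and $H'$ for all $n$ and all sequences. Taylor's formula along the segment from $H'$ to $H$ gives
\[
\log\frac{\det H}{\det H'}\le\tr H'^{-1}(H-H')-\frac{\tr(H-H')^2}{2\Theta^2}.
\]
The difference $H-H'$ is block diagonal, with blocks $-U_j$ except on the two end rows. Since $\tr\Sigma S=0$,
\begin{equation}
\frac1n\log\det H\le\log d_0-4p_s\frac{\chi_0^2}{\Theta^2}+\frac{C(k)}n .
\label{eq:upper}
\end{equation}

If all $U_j$ vanish, then $H\ge H'$, and the left-hand side tends to $\log d_0$. This is the case for the alternating sequence. If $\chi_0=0$ it is also the case for the straight one, and Eq.~(\ref{eq:mode}) then forces $\chi=0$. Thus $\chi_0\ne0$ for all small $k$. The left-hand side of Eq.~(\ref{eq:upper}) lies between the integrable function $\log\det P$ and a constant. Dominated convergence now gives $\cA_0=\frac12\int\frac{dk}{2\pi}\log d_0$ and the upper bound in Eq.~(\ref{eq:main}), with $\gamma'=2\int\frac{dk}{2\pi}\chi_0^2/\Theta^2>0$.

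\subsection*{Range of stability}

For straight stripes $D=\sum_e|\Delta_e\psi|^2\Phi_e$, where $\Delta_e\psi$ is the difference of a unit plane wave across side $e$ of a plaquette. On the three corners, $\psi$ agrees with an affine function, whose gradient we write as $\vec p+i\vec p\,'$. Hence $D=2\Gamma(\vec p)+2\Gamma(\vec p\,')$, and stability is equivalent to $\Gamma(\vec p)>0$ for all $\vec p\ne0$.

For $\nu\ge0$ the constants $c_{11}$, $c_{22}$, and $c_{66}$ are positive, and the condition is $|c_\times|<c_{66}+\sqrt{c_{11}c_{22}}$. It holds when $c_\times\ge0$, because $c_\times\le2\zeta(1-\zeta)$, while $c_{66}\ge\zeta(1-\zeta)$ and $\sqrt{c_{11}c_{22}}>\zeta(1-\zeta)$. What remains is $y<\sqrt{c_{11}c_{22}}$, where
\[
y=-c_\times-c_{66}=(3\zeta-1)\nu-3\zeta(1-\zeta).
\]
Expanding, we find
\[
\frac{y^2-c_{11}c_{22}}{4\zeta-1}=(2\zeta-1)\nu^2-\zeta(5-4\zeta)\nu+2\zeta(1-\zeta)^2 .
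\]
The ratio $y/\sqrt{c_{11}c_{22}}$ is below $-1$ at $\nu=0$, so it can reach $+1$ only at a second positive root of this polynomial. For $\zeta\le1/2$ there is no such root. For $\zeta>1/2$ the ratio tends to $(3\zeta-1)/\zeta>1$ at large $\nu$, and it crosses $+1$ at the larger root, which is $\nu_c$. This proves Eq.~(\ref{eq:stab}).

Adding the two relations~(\ref{eq:eq}) gives
\begin{equation}
\nu=\big(\zeta+\sqrt\zeta\big)\Big(1-\frac2{s+f}\Big).
\label{eq:nu}
\end{equation}
At fixed area, $(s+f)^2=\sqrt3(1+2\sqrt\zeta)^2/[4\sqrt{\zeta(1-\zeta)}]$, which increases from 4 to infinity on $1/4\le\zeta<1$. Thus $\nu$ increases from 0 to 2, and $t>0$ for $\beta>60^\circ$. In contrast, $\nu_c$ exceeds 2 for $1/2<\zeta\le5/8$ and then decreases to 1. The curves therefore cross exactly once. Substitution gives $(\nu,\nu_c)\approx(1.127,1.155)$ at $160^\circ$ and $(1.151,1.140)$ at $161^\circ$.

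\subsection*{Interactions between strips}

Write $E_\tau=\frac12(E_++E_-)+\tau[\delta V+O(\delta^2)]$. Each term is a sum of forms in the relative displacements of bonded particles. Its sum over strips is therefore bounded, uniformly in $k$ and in the sequence, by a corresponding multiple of the energy of the undeformed lattice. So $\log\det H$ per row has a uniformly convergent expansion in the part odd in $\tau$. The first order vanishes by mirror symmetry. To accuracy $O(\delta^3)$ per row, the second order is
\[
-\frac{\delta^2}2\sum_{j,l}\tau_j\tau_l\,\tr(\mathcal GV_j\mathcal GV_l).
\]
Here $V_j$ is $V$ on strip $j$, and $\mathcal G$ is the inverse of the infinite matrix $H(k)$ at $\delta=0$.

With $M$, $P$, and $G$ also taken at $\delta=0$, the blocks of $\mathcal G$ are $\mathcal G_{jl}=M^{j-l}G$ for $j\ge l$ and $\bar M^{l-j}G$ for $j\le l$. Since $M=R\bar MR$ and $V$ is odd under the mirror, Eq.~(\ref{eq:sym}) gives
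\[
V(u,Mu)=V(\bar Mu,u)=\alpha(k)\,u^*Su
\]
for a real $\alpha$. For $r\ge1$, the matrix $g=M^{r-1}G$ satisfies $g^*=Rg^TR$. Using $g(SR)g^T=(\det g)SR$, which holds because $SR$ is antisymmetric, we get
\[
\tr(\mathcal GV_0\mathcal GV_r)=\alpha^2\,\tr(gSg^*S)=2\alpha^2\det g .
\]
This is Eq.~(\ref{eq:chain}), with
\[
I_r=\int\frac{dk}{2\pi}\,\alpha^2(\det M)^{r-1}\det G .
\]

For the undeformed lattice $\det B=3/4$, so $\det M=3/(4\det P)>0$. Suppose $\alpha$ vanished almost everywhere. Then $V$ would not change $G$ to first order, and straight stripes would have $|k|G_{xy}=O(\delta^2)$ uniformly in $k$. But the limit of $|k|G_{xy}$ as $k\to0$ is proportional to $\kappa-1$, which is of exact order $\delta$ by Eq.~(\ref{eq:aniso}). Hence every $I_r$ is positive.

\subsection*{Finite clusters}

Let $\Omega$ be any finite set of particles in a zigzag state, $m(\Omega)$ of them bent. Let $H_\Omega$ be their real-space dynamical matrix when all other particles are pinned. We claim that, if straight stripes are stable,
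\begin{equation}
\Psi(\Omega)\equiv\tfrac12\log\det H_\Omega\ge|\Omega|\cA_1+\gamma\,m(\Omega).
\label{eq:cluster}
\end{equation}

Embed $\Omega$ in a pinned slab with a large period $w$ along the rows. For principal minors of a positive definite matrix, Koteljanskii's inequality~\cite{HJ} states that
\[
\Psi(\Omega')+\Psi(\Omega'')\ge\Psi(\Omega'\cup\Omega'')+\Psi(\Omega'\cap\Omega'').
\]
We apply the standard uncrossing argument to the $w$ translates of $\Omega$ along the rows. Whenever two sets are not nested, replace them by their union and intersection. This preserves the number of sets covering each particle, and it terminates because the sum of the squared sizes increases. At the end the $p$th largest set, $\Omega_p$, consists of the particles covered at least $p$ times. These are the complete rows that contain at least $p$ members of $\Omega$. Thus $w\Psi(\Omega)\ge\sum_p\Psi(\Omega_p)$.

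Each $\Omega_p$ is a union of decoupled pinned slabs. We divide by $w$, let $w\to\infty$, and apply the lower bound of Eq.~(\ref{eq:main}) to each slab. Every row is counted once for each member of $\Omega$ that it contains, which gives Eq.~(\ref{eq:cluster}).

\subsection*{Energy of a plaquette}

From here on we assume fixed area and conditions~(\ref{eq:range}). The letter $C$ denotes positive constants that depend only on $b$ and $J$. The signed areas of the plaquettes add up to the area of the box. Hence, for a suitable constant $h_0$, the energy above that of a zigzag is $\cE=\sum_\Delta h_\Delta$, with
\[
h_\Delta=\frac12\sum_{e\in\Delta}\phi(r_e)-t\,\mathrm{area}(\Delta)-h_0 .
\]
The derivative of the area with respect to a side is $\frac12r_e\cot\theta_e$, where $\theta_e$ is the opposite angle. Equation~(\ref{eq:eq}) is therefore the condition that $h_\Delta$ be stationary at the isosceles shape, where $h_\Delta=0$.

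Along the fixed-area solutions, $b$ passes continuously from $0$ at $\beta=60^\circ$ to $\sqrt3$ at $120^\circ$. For $0<b<1$ there is thus a solution with $60^\circ<\beta<120^\circ$. It has $0<\mu_s<1$ by Eqs.~(\ref{eq:eq}) and (\ref{eq:nu}), and so $0<t<\sqrt3$.

In terms of the squared sides $z_e=r_e^2$, the unsigned area is $\frac14[(\sum z_e)^2-2\sum z_e^2]^{1/2}$. This is a Lorentzian norm, and is concave. Each $\phi$ has a positive second derivative in $z_e$, because $1\pm b>0$. For given spins and positive orientation, $h_\Delta$ is therefore strictly convex in the $z_e$, with positive definite Hessian. Inverting a plaquette only raises $h_\Delta$.

A plaquette has one or three frustrated bonds. With one, the isosceles shape is the unique minimum and is nondegenerate. With three, the minimum is equilateral by convexity and symmetry. There $h_\Delta+h_0=\frac32J-\frac34(1+b)^2t/(\sqrt3-t)$, and conditions~(\ref{eq:range}) say precisely that $h_\Delta>0$. Using also Weitzenb\"ock's inequality $\sum r_e^2\ge4\sqrt3\,\mathrm{area}$, we have
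\begin{equation}
h_\Delta\ge0,\qquad h_\Delta\ge C^{-1}\sum_{e\in\Delta}r_e^2-C .
\label{eq:coercive}
\end{equation}

If $h_\Delta$ is small, the plaquette has one frustrated bond, and the gradient of the affine map onto it from the ideal plaquette is within $C\sqrt{h_\Delta}$ of a rotation. Finally, $0<\mu_s<1$ gives $c_\times>0$, so straight stripes are stable.

\subsection*{Regions of low energy}

Consider a region where all $h_\Delta$ are small. The six angles around an interior site add up to a multiple of $2\pi$. Each is positive and below $120^\circ$, so the sum is $2\pi$. If $z$ frustrated bonds meet at the site, the sum is close to $z(\pi-\beta)+(6-2z)\beta=2\pi+(z-2)(\pi-3\beta)$. This forces $z=2$, as in the tiling argument of Refs.~\cite{Han,SL}. The two bonds cannot share a plaquette, so the site is straight or bent.

Label the lattice directions $e_0,\dots,e_5$ cyclically, and suppose that site $i$ has its frustrated bonds along $e_1$ and $e_5$. Each plaquette has one frustrated bond. Therefore $i-e_0$ has frustrated bonds along $e_1$ and $e_5$, and $i+e_0$ has satisfied bonds along $e_2$, $e_3$, and $e_4$. The frustrated bonds of $i+e_0$ must then also lie along $e_1$ and $e_5$. A bend thus continues along the whole lattice line $i+\mathbb{Z}e_0$ within the region. Two such lines cannot cross, because a bent site determines the direction of its line.

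Now cut the network along two lattice directions into cells with sides $\ell$ or $\ell+1$, and suppose that all $h_\Delta$ are small in a $5\times5$ block of cells. Two nonparallel lattice lines that touch the central cell meet at an interior site of the block. All bend lines touching that cell are therefore parallel. At a straight site, the frustrated bonds of all six plaquettes have the same lattice direction. At a bent site the same is true of the three plaquettes on either side of the line. So this direction is constant along each strip of the cell, and it switches between the two transverse directions at each bend line. \emph{The spins of the central cell are those of a zigzag state.} A cell has at most $6\cdot2^{2\ell+2}$ such patterns.

\subsection*{Bounds on the partition function}

Let $N_*$ be the number of particles that are not straight, and define
\[
Z_\lambda=\sum_\sigma\int dF\,d\vec r\;e^{-\cE/T+\lambda N_*}.
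\]
We show that for small $T$ and large $L$,
\begin{equation}
\begin{aligned}
N^{-1}\log Z_\gamma&\le\log(2\pi T)-\cA_1+C\eta,\\
N^{-1}\log Z_0&\ge\log(2\pi T)-\cA_1-C\sqrt T .
\end{aligned}
\label{eq:Z}
\end{equation}
Since $Z_0\le Z_\gamma$, these bounds imply Eq.~(\ref{eq:free}). Jensen's inequality, $\gamma\langle N_*\rangle\le\log(Z_\gamma/Z_0)$, then gives Eq.~(\ref{eq:order}).

For the first bound, set
\[
\Lambda=\log(1/T),\quad \ell=\lceil(T\Lambda)^{-1/4}\rceil,\quad \cE_*=100\,\ell^2T\Lambda,
\]
so that $\cE_*\to0$ as $T\to0$. Use the cells just described. Their boundaries form a connected grid of $N_g\le2N/\ell$ sites. Cell $c$ has $n_c\le\ell^2$ interior sites and energy $\cE_c=\sum_{\Delta\in c}h_\Delta$. Call it \emph{hot} if $\cE_c>\cE_*$, and \emph{regular} if it is not hot and carries a zigzag pattern. Every irregular cell has a hot cell in its $5\times5$ block, and hot cells are themselves irregular. The mean energy of the irregular cells is therefore at least $\cE_*/25$.

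Put $1/T'=1/T-1$, so that $1/T'-1\ge1/(2T)$ for small $T$. We then have the pointwise bound
\begin{equation}
\begin{aligned}
e^{-\cE/T+\gamma N_*}\le e^{-\cE+\gamma N_g}\prod_c\Big[&\mathbf 1_{\rm reg}\,e^{-\cE_c/T'+\gamma m_c}\\
&+(e^\gamma T^2)^{\ell^2}e^{-\cE_c}\Big],
\end{aligned}
\label{eq:factor}
\end{equation}
where $m_c$ counts the bent interior sites.

Choose a spanning tree of the grid. The matrix $F$ maps each primitive vector to an average of bond vectors, so $|F|\le C\max_e r_e$. Equation~(\ref{eq:coercive}) gives
\[
\cE\ge C^{-1}\Big(|F|^2+\sum_{\rm tree}r_e^2\Big)-CN_g.
\]
We insert this in the prefactor of Eq.~(\ref{eq:factor}). The prefactor then involves only $F$ and the grid. Its integral over these variables, summed over the grid spins, is at most $e^{CN_g}$. With $F$ and the grid fixed, the cells decouple.

For the second term in the bracket, use Eq.~(\ref{eq:coercive}) on a forest that connects the interior sites to the boundary of the cell. Its sum and integral over the interior is at most $(CT^2)^{\ell^2}$, which is below $(2\pi Te^{-\cA_1})^{n_c}$ for small $T$.

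For the first term we use the rigidity theorem of Friesecke, James, and M\"uller~\cite{FJM1,FJM2}, which was applied to thermal triangular networks in Ref.~\cite{HMR}. It states that on a bounded connected Lipschitz domain $\mathcal D\subset\mathbb R^2$, every $v\in W^{1,2}(\mathcal D;\mathbb R^2)$ satisfies
\[
\min_{O\in SO(2)}\int_{\mathcal D}|\nabla v-O|^2\le C_{\mathcal D}\int_{\mathcal D}\mathrm{dist}^2(\nabla v,SO(2)).
\]
The constant is invariant under dilations, and is uniform over domains that are bi-Lipschitz equivalent with uniform constants.

Fix a zigzag pattern. Let $\mathcal D$ be the cell in that zigzag state, with sites $\vec x_i$, and let $v$ interpolate $\vec x_i\mapsto\vec r_i$ linearly on each plaquette. A zigzag is obtained from the equilateral lattice by a fixed linear map followed by a shear $(x,y)\mapsto(x+\varphi(y),y)$ with $|\varphi'|\le C$. Hence $C_{\mathcal D}\le C$ for all $\ell$ and all patterns. The optimal $O$ is the rotation closest to the mean of $\nabla v$. By the divergence theorem it depends only on the boundary positions, and is constant in the integral over the interior.

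In a regular cell, the displacements $\vec u_i=O^{-1}\vec r_i-\vec x_i$ thus obey $\sum_\Delta|\nabla u|^2\le C\cE_*$. Taylor expansion of each $h_\Delta$ about its minimum gives
\[
\cE_c\ge Q(u)-C\sum_\Delta|\nabla u|^3\ge Q(u)-C\cE_*^{3/2},
\]
where $Q$ is a nonnegative quadratic form. The area of the cell does not depend on its set $\Omega$ of interior particles, so the Hessian of $Q$ with respect to them is $H_\Omega$. Whatever the boundary values, Eq.~(\ref{eq:cluster}) now yields
\[
e^{\gamma m_c}\!\int e^{-Q/T'}du_\Omega\le\frac{e^{\gamma m_c}(2\pi T')^{n_c}}{\sqrt{\det H_\Omega}}\le(2\pi T'e^{-\cA_1})^{n_c}.
\]

Since $\cE_*^{3/2}/T\le C\ell\Lambda$, summing over patterns bounds the whole contribution of a cell by $e^{C\ell\Lambda}(2\pi Te^{-\cA_1})^{n_c}$. There are at most $N/\ell^2$ cells, and $\sum_cn_c=N-N_g$. The total error per particle is therefore at most $C\Lambda/\ell\le C\eta$, which proves the first bound in Eq.~(\ref{eq:Z}).

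For the second bound, keep a single straight spin pattern, whose ideal box is $F_0$. Restrict $F$ to $|F-F_0|\le1/N$, a set of measure at least $N^{-3}/C$. Write each position as the image of its undeformed site under $F$, plus a periodic displacement $u$. The energy of a bond grows quadratically in its vector and is smooth near equilibrium, and the forces balance at $F_0$. Hence, for all $u$,
\[
\cE\le Q(u)+C\sum_e|\Delta_eu|^3+\frac CN\sum_e(1+|\Delta_eu|),
\]
where $Q$ is now the harmonic energy of the periodic straight state.

In the Gaussian measure proportional to $e^{-Q/T}$, stability gives $\langle|\Delta_eu|^2\rangle\le CT$, and so $\langle|\Delta_eu|^3\rangle\le CT^{3/2}$. By Jensen's inequality,
\[
\frac{\log Z_0}N\ge\log(2\pi T)-\frac1{2N}\sum\log\det D-C\sqrt T-o(1)
\]
as $N\to\infty$, where the sum runs over the nonzero wavevectors of the box. Truncating the logarithm from below turns this sum into a Riemann sum of a continuous function. Removing the truncation shows that $\limsup\frac1{2N}\sum\log\det D\le\cA_1$. This proves the second bound in Eq.~(\ref{eq:Z}).

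\end{article}

\begin{thebibliography}{16}

\bibitem{Villain} Villain J, Bidaux R, Carton JP, Conte R (1980) Order as an effect of disorder. {\it J. Physique} 41:1263-1272.

\bibitem{Henley} Henley CL (1989) Ordering due to disorder in a frustrated vector antiferromagnet. {\it Phys. Rev. Lett.} 62:2056-2059.

\bibitem{Han} Han Y et al. (2008) Geometric frustration in buckled colloidal monolayers. {\it Nature} 456:898-903.

\bibitem{SL} Shokef Y, Lubensky TC (2009) Stripes, zigzags, and slow dynamics in buckled hard spheres. {\it Phys. Rev. Lett.} 102:048303.

\bibitem{SSL} Shokef Y, Souslov A, Lubensky TC (2011) Order by disorder in the antiferromagnetic Ising model on an elastic triangular lattice. {\it Proc. Natl. Acad. Sci. USA} 108:11804. arXiv:1008.2499.

\bibitem{LS1} Leoni F, Shokef Y (2017) Attraction controls the inversion of order by disorder in buckled colloidal monolayers. {\it Phys. Rev. Lett.} 118:218002.

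\bibitem{LS2} Leoni F, Shokef Y (2018) Attraction controls the entropy of fluctuations in isosceles triangular networks. {\it Entropy} 20:122. arXiv:1801.09066.

\bibitem{Mau} Mau SC, Huse DA (1999) Stacking entropy of hard-sphere crystals. {\it Phys. Rev. E} 59:4396-4401.

\bibitem{Elser} Elser V (2014) Phonon contribution to the entropy of hard-sphere crystals. {\it Phys. Rev. E} 89:052404.

\bibitem{Chen} Chen Z, Ran S (2026) Hexagonal stacking maximizes proton configurational entropy among ice-I polytypes. arXiv:2608.07613.

\bibitem{BCK} Biskup M, Chayes L, Kivelson SA (2004) Order by disorder, without order, in a two-dimensional spin system with O(2) symmetry. {\it Ann. Henri Poincar\'e} 5:1181-1205.

\bibitem{BL} Barnett DM, Lothe J (1985) Free surface (Rayleigh) waves in anisotropic elastic half-spaces: the surface impedance method. {\it Proc. R. Soc. Lond. A} 402:135-152.

\bibitem{HJ} Horn RA, Johnson CR (2013) {\it Matrix Analysis} (Cambridge Univ. Press), 2nd Ed., Sec. 7.8.

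\bibitem{FJM1} Friesecke G, James RD, M\"uller S (2002) A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. {\it Commun. Pure Appl. Math.} 55:1461-1506.

\bibitem{FJM2} Friesecke G, James RD, M\"uller S (2006) A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence. {\it Arch. Ration. Mech. Anal.} 180:183-236.

\bibitem{HMR} Heydenreich M, Merkl F, Rolles SWW (2014) Spontaneous breaking of rotational symmetry in the presence of defects. {\it Electron. J. Probab.} 19:111.

\end{thebibliography}
\end{document}
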